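\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Asymptotic enumeration of fully parked trees by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Linxiao Chen's theorem on the asymptotic enumeration of fully parked plane trees in the generic and dilute phases. Let $F(x,y)$ count these trees by vertices and by outgoing cars. After a change of the variable $x$, the discriminant in the expression of $F$ is a square times $1-L$, where $L$ has nonnegative coefficients, and $\partial_xF$ has nonnegative coefficients as well. The first fact locates the singularities in $y$ by the triangle inequality. The second lets the local limit theorem replace all singularity analysis in $x$. We recover the five asymptotic formulas of the theorem with their constants. The proof also covers finitely supported weights, and gives a visibly positive expression of the scaling function.
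\end{abstract}

\tableofcontents

\section{Introduction}

Chen \cite{Chen21} determined the asymptotic weight of fully parked plane trees when their size, their outgoing flux, or both tend to infinity. This paper proves his theorem again, starting from the definition of the trees and using only textbook results. We state the results first, and discuss earlier work in Section~\ref{sec:background}.

\subsection{Definitions and main results}

Consider a finite rooted plane tree whose vertices carry labels $\ell(v)\in\{0,1,2,\dots\}$. The \emph{flux} at a vertex $v$ is the sum of $\ell(u)-1$ over $v$ and all its descendants. The tree is \emph{fully parked} if the flux is nonnegative at every vertex. Let $B(y)=\sum_{l\ge0}b_ly^l$ have nonnegative coefficients and radius of convergence $\rho$. We always assume that $\rho>0$, $b_0>0$, and $b_l>0$ for some $l\ge2$. A labeled tree has weight $\prod_v b_{\ell(v)}$. We write $F_{n,p}$ for the total weight of the fully parked trees with $n$ vertices and flux $p$ at the root, and set
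\[
F_p(x)=\sum_{n\ge1}F_{n,p}\,x^n,\qquad F(x,y)=\sum_{p\ge0}F_p(x)\,y^p .
\]

We start with a parametrization of $F$. Let $Y=Y(z)$ be the power series that solves $Y=zB(Y)$, and put
\begin{equation}\label{eq:z}
\psi=zB'(Y),\qquad x=\frac{z}{(1+\psi)^2},\qquad \phi=Y\,\frac{1-\psi}{1+\psi}.
\end{equation}
The change of variable $z\mapsto x$ is formally invertible. Since $z=Y/B(Y)$, we have
\[
x=\hat x(Y):=\frac{YB(Y)}{(B(Y)+YB'(Y))^2}.
\]
We need two divided differences of $B$,
\begin{align*}
B_1&=\frac{B(y)-B(Y)}{y-Y}=\sum_{i,k\ge0}b_{i+k+1}Y^iy^k,\\
B_2&=\frac{B(y)-B(Y)-(y-Y)B'(Y)}{(y-Y)^2}=\sum_{i,k\ge0}(i+1)\,b_{i+k+2}Y^iy^k,
\end{align*}
and three series in $(z,y)$ built from them:
\begin{equation}\label{eq:LqD}
L=\frac{4zyB_2}{(1-\psi)^2},\qquad
q=\Big(\frac{1-\psi}{1+\psi}\Big)^{2}(1-L),\qquad
D=\frac{1+\psi}{\sqrt{1-L}}\Big(\frac{B(Y)}2+\frac{yB_1}{1-\psi}\Big).
\end{equation}
The series $Y$ and $\psi$ have nonnegative coefficients, and \emph{so do $L$ and $D$}. This is the property on which the paper rests.

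\begin{proposition}[Positive parametrization]\label{prop:param}
Under the change of variable \eqref{eq:z}, we have the identities of formal power series
\begin{equation}\label{eq:param}
F(x,y)=\frac12+\frac{(Y-y)\sqrt q-\phi}{2y}
\qquad\text{and}\qquad
y\,\partial_xF(x,y)=D(z,y)-D(z,0).
\end{equation}
\end{proposition}

The asymptotic results concern two of the three phases defined in \cite{Chen21}.

\begin{definition*}[Generic and dilute phases]
The weights are \emph{generic} if $\hat x'$ has a zero in $(0,\rho)$, and then $Y_c$ is the smallest such zero. They are \emph{dilute} if $\hat x'$ is positive on $(0,\rho)$ and tends to $0$ at $\rho$, and then $Y_c=\rho$. In both phases, $x_c$ is the limit of $\hat x$ at $Y_c$.
\end{definition*}

\paragraph{Notations.}
A \emph{$\Delta$-domain at} $r\in(0,\infty)$ is a set $r\Delta$, where
\[
\Delta=\{y\ne1:\ |y|<1+\epsilon,\ |\arg(1-y)|<\pi/2+\delta\}
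\]
for some $\epsilon>0$ and $\delta\in(0,\pi/2)$. Powers of complex numbers take their principal values unless they are defined by analytic continuation. The letters $c$ and $C$ without index denote positive constants that may change from line to line.

\paragraph{Assumption $(*)$.}
We have $\gcd\{l:b_l>0\}=1$. In the dilute phase, moreover, $B$ extends analytically to a $\Delta$-domain at $\rho$, and as $y\to\rho$ in this domain,
\[
B^{(k)}(y)=B_{\rm r}^{(k)}(y)+B_{\rm s}^{(k)}(y)\,(1+o(1))\qquad(k=0,1,2).
\]
Here $B_{\rm r}$ is analytic at $\rho$, and $B_{\rm s}(y)=C_B(1-y/\rho)^{\tilde\alpha}$ with $C_B\neq0$ and $\tilde\alpha\in(2,\infty)\setminus\mathbb Z$.

\medskip
Let $\alpha=3$ in the generic phase and $\alpha=\min(\tilde\alpha,3)$ in the dilute phase. The cases $\alpha=3$ and $\alpha<3$ are called generic$^+$ and dilute$^-$ in \cite{Chen21}. Define the exponents
\[
\gamma_0=\frac\alpha2,\qquad \gamma_1=1-\frac\alpha2,\qquad
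\beta_0=\frac{\alpha}{\alpha-1},\qquad \beta_1=-\frac\alpha2,\qquad \theta=\frac1{\alpha-1},
\]
and the constants
\begin{equation}\label{eq:constants}
m=\frac{Y_cB'(Y_c)}{B(Y_c)},\qquad
\mu=\begin{cases}
-\dfrac{Y_c^2\,\hat x''(Y_c)}{2x_c}&\text{if }\alpha=3,\\[2ex]
-\dfrac{2\alpha\,C_B}{B(Y_c)+Y_cB'(Y_c)}&\text{if }\alpha<3,
\end{cases}
\qquad
C_F=\frac12\sqrt{\frac{2\mu}{\alpha(1+m)}}\,.
\end{equation}

\begin{theorem}[Coefficient asymptotics, after Chen]\label{thm:main}
Suppose that the weights are generic or dilute and satisfy $(*)$. Then $\mu>0$, and the following hold.

\noindent\textup{(i)} As $p\to\infty$,
\[
F_p(x_c)\sim\frac{C_F}{\Gamma(-\gamma_0)}\,Y_c^{-p}p^{-\gamma_0-1},\qquad
\partial_xF_p(x_c)\sim\frac{\alpha}{2\mu x_c}\,\frac{C_F}{\Gamma(-\gamma_1)}\,Y_c^{-p}p^{-\gamma_1-1}.
\]
\textup{(ii)} There are numbers $G_p\in(0,\infty)$, $p\ge0$, such that
\[
F_{n,p}\underset{n\to\infty}{\sim}\frac{G_p}{\Gamma(-\beta_0)}\,x_c^{-n}n^{-\beta_0-1},\qquad
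G_p\underset{p\to\infty}{\sim}\frac{\alpha-1}{2\mu^{\beta_0}}\,\frac{C_F}{\Gamma(-\beta_1)}\,Y_c^{-p}p^{-\beta_1-1}.
\]
\textup{(iii)} There is a function $I_\alpha:(0,\infty)\to(0,\infty)$, depending only on $\alpha$, such that if $n,p\to\infty$ with $n\sim v\,p^{1/\theta}$ and $v\in(0,\infty)$, then
\[
F_{n,p}\sim\mu\,C_F\,I_\alpha(\mu v)\,x_c^{-n}Y_c^{-p}\,p^{-(\gamma_0+1+1/\theta)}.
\]
\end{theorem}

The proof gives $I_\alpha$ as the integral of a positive function against a positive measure; see \eqref{eq:I}. We also check that it equals the series announced without proof in \cite{Chen21}.

\begin{proposition}[Expression of $I_\alpha$]\label{prop:series}
Write $\sqrt{1-\alpha w^{\alpha-1}+(\alpha-1)w^\alpha}=\sum_{k\ge0}c_kw^{\sigma_k}$ for small $w>0$, where $0=\sigma_0<\sigma_1<\cdots$. Then for all $\lambda>0$,
\[
I_\alpha(\lambda)=\sum_{k\ge1}\frac{c_k}{\Gamma(\sigma_k-\gamma_0)\,\Gamma(-\theta\sigma_k)}\,\lambda^{-\theta\sigma_k-1}.
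\]
\end{proposition}

\subsection{Discussions}

\paragraph{Comparison with the original statement.}
Theorem~\ref{thm:main} differs from \cite[Theorem~1]{Chen21} in two respects. First, Chen also assumes that $B$ is not a polynomial. He expected this condition to be unnecessary, and we do not use it. Second, for $\alpha<3$ his statement gives $\mu$ without the minus sign. This is a misprint: $C_B$ is negative in that case, and the value of $\mu$ derived in \cite[Section~5]{Chen21} agrees with \eqref{eq:constants}.

\paragraph{Comparison with the original proof.}
Chen continues $F$ analytically to a product of two $\Delta$-domains. The main difficulty is to exclude complex zeros of $\hat x'$ and of $q$. This takes a variational method, a Morse-theoretic lemma, modified inverse and implicit function theorems, and a local study of the zero set of $q$ \cite[Sections~7--8, Appendices~A--B]{Chen21}.

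None of these is needed here. The zeros of $q$ are the solutions of $L=1$, and $L$ is a nonnegative series that equals $1$ at the critical point, so the triangle inequality suffices. We never continue $F$ in the variable $x$. Instead, Lagrange inversion writes $F_{n,p}$ as a sum of random walk probabilities weighted by the coefficients of $D$. Because these weights are nonnegative, it is enough to know their Laplace transform, which involves only \emph{real} values of $z$.

\paragraph{Classical results used.}
Besides elementary analysis, we use the following five facts.
\begin{itemize}
\item \emph{Lagrange inversion} \cite[Appendix~A]{FS}. If $z=xf(z)$ with $f(0)\neq0$, then $[x^n]z(x)^j=\frac jn[z^{n-j}]f(z)^n$ for $n\ge1$ and $j\ge0$.
\item \emph{Size of a Galton--Watson tree} \cite[Vol.~I, XII.5]{Feller}. If $f$ is a probability generating function with $f(0)>0$ and $f'(1)\le1$, then the series solution of $T(w)=wf(T(w))$ is a probability generating function, with mean $1/(1-f'(1))\le\infty$.
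\item \emph{Hankel's formula} \cite[Appendix~B]{FS}. Let $\tau\in(\pi/2,\pi]$. Let the contour $\mathcal H$ come from infinity along $\arg t=-\tau$, follow the unit circle counterclockwise, and leave along $\arg t=\tau$. Then $\frac1{2\pi i}\int_{\mathcal H}t^{-a}e^t\dd t=1/\Gamma(a)$ for all real $a$.
\item \emph{Continuity theorems} \cite[Vol.~II, XIII.1 and XV.3]{Feller}. If the Laplace transforms of probability measures on $[0,\infty)$ converge pointwise on $[0,\infty)$ to a function continuous at $0$, then the measures converge weakly to a probability measure with that transform. The same holds for characteristic functions of probability measures on $\R$.
\item \emph{Gnedenko's local limit theorem} \cite[\S50]{GK}. Let $W_n$ be a sum of $n$ i.i.d.\ integer random variables whose law is not supported on a coset of $d\mathbb Z$ for any $d\ge2$. If $W_n/a_n$ converges in distribution to a stable law with density $g$, then $\sup_{j\in\mathbb Z}|a_n\Prob(W_n=j)-g(j/a_n)|\to0$.
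\end{itemize}

\subsection{Motivation and background}\label{sec:background}

\paragraph{Parking on trees.}
Suppose that $\ell(v)$ cars arrive at each vertex $v$, and that every car drives towards the root and stops at the first free vertex. A tree is fully parked when all its vertices end up occupied, and the flux at the root then counts the cars that leave. Parking on trees was introduced by Lackner and Panholzer \cite{LP}, and Curien and H\'enard \cite{CH} located its phase transition on critical Galton--Watson trees. Fully parked trees describe the occupied clusters of this process. For this reason Chen's results are an input to the work of Chen and Contat \cite{ChenContat} on supercritical trees, and to the scaling limits of Bertoin, Curien and Riera \cite[Section~8.3]{BCR}.

\paragraph{Previous works on the asymptotics.}
Chen later proved a general multivariate transfer theorem \cite{Chen22}. It takes analyticity in a product of $\Delta$-domains as a hypothesis, so it leaves the main difficulty above in place. Contat and Curien \cite{ContatCurien} obtain the generic exponents for positive polynomial catalytic equations, by following the flux along a branch of the tree. They assume bounded degrees and bounded car arrivals, which excludes the present model. We know of no other proof of Theorem~\ref{thm:main} than the one in \cite{Chen21}.

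\paragraph{Origin of the ingredients.}
The first formula in \eqref{eq:param} is Chen's parametrization, which he found by the method of Bousquet-M\'elou and Jehanne \cite{BMJ}. The identity $\partial_x\phi=B(Y)+YB'(Y)$, the use of an integral formula to approximate $q$ by the function $H$ of Section~\ref{sec:critical}, and the computation \eqref{eq:dzD} are also in \cite{Chen21}. We prove all of them again.

Drmota, Noy and Yu \cite{DNY} showed that catalytic equations of order one lead to positive systems. Duchi and Schaeffer \cite{DS} explain bijectively why $\partial_xF(x,0)$ has a positive expression in the solution of such a system. The series $D$ is an analogue of that expression in which the catalytic variable is kept. Combining Lagrange inversion, in the random walk form of Dwass \cite{Dwass}, with the local limit theorem is the classical way to estimate the size of a Galton--Watson tree. Pointing, Laplace transforms and local limit theorems play similar roles for Boltzmann planar maps; see for instance \cite{BC,CMR}. Lemma~\ref{lem:transfer} is the contour argument of Flajolet and Odlyzko \cite{FO}. Our contribution is the positive form \eqref{eq:LqD} of $q$ and $D$, and the proof built on it.

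\paragraph{Outline of sections.}
Section~\ref{sec:param} proves Proposition~\ref{prop:param}. Section~\ref{sec:critical} studies $\hat x$ and $q$ at the critical point. Section~\ref{sec:flux} extracts the coefficients in $y$, and Section~\ref{sec:proof} extracts those in $x$ and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:series} proves Proposition~\ref{prop:series}. Appendix~\ref{sec:transfer} contains the proof of the transfer lemma.

\section{Parametrization of the generating function $F(x,y)$}\label{sec:param}

In this section we prove Proposition~\ref{prop:param}. All series are formal. We write $A(y)=yB(y)$, so that $A'(Y)=(1+\psi)B(Y)$.

\paragraph{The functional equation.}
Take a root with label $l$, and attach to it a sequence of fully parked trees with fluxes $p_1,\dots,p_k$, where $k\ge0$. The flux at the root is $l-1+\sum_ip_i$. So the result is fully parked unless $l$ and all the $p_i$ vanish, and every fully parked tree arises once in this way. Hence
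\begin{equation}\label{eq:tutte}
yF(x,y)=\frac{xB(y)}{1-F(x,y)}-\frac{xb_0}{1-F(x,0)}.
\end{equation}
By induction on the degree in $x$, this equation has only one solution in $x\,\R[[x,y]]$.

\paragraph{The formula for $F$.}
Let $w=Y+\psi\,(y-Y)$. From the definitions,
\[
zB(y)=w+z(y-Y)^2B_2,\qquad (1+\psi)(y+\phi)=w+y,\qquad w-y=(1-\psi)(Y-y).
\]
Since $(w+y)^2-4yw=(w-y)^2$, it follows that
\begin{equation}\label{eq:disc}
(y+\phi)^2-4xA(y)=\frac{(w-y)^2-4zy(y-Y)^2B_2}{(1+\psi)^2}=(Y-y)^2q .
\end{equation}
Put $R=(Y-y)\sqrt q$ and $\tilde F=(y-\phi+R)/(2y)$. As $L$ is divisible by $zy$, the numerator $y-\phi+R$ vanishes both at $y=0$ and at $z=0$. Thus $\tilde F\in x\,\R[[x,y]]$. Squaring $2y\tilde F-y+\phi=R$ and using \eqref{eq:disc} gives
\[
y\tilde F+\phi=\frac{xB(y)}{1-\tilde F}.
\]
Subtracting the value of this identity at $y=0$ shows that $\tilde F$ solves \eqref{eq:tutte}. Therefore $\tilde F=F$.

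\paragraph{The formula for $\partial_xF$.}
Differentiating \eqref{eq:disc} in $x$ gives $R\,\partial_xR=(y+\phi)\,\partial_x\phi-2A(y)$. At $y=Y$ the left-hand side vanishes and $Y+\phi=2Y/(1+\psi)$, so
\begin{equation}\label{eq:dphi}
\partial_x\phi=A'(Y).
\end{equation}
Since $(y+\phi)A'(Y)=(w+y)B(Y)=\big(2y+(1-\psi)(Y-y)\big)B(Y)$, we obtain
\begin{equation}\label{eq:Dforms}
\frac{\partial_xR}2=\frac{(y+\phi)A'(Y)-2A(y)}{2R}=\frac{(1-\psi)B(Y)+2yB_1}{2\sqrt q}=D .
\end{equation}
Hence $y\,\partial_xF=D-A'(Y)/2=D(z,y)-D(z,0)$. This proves Proposition~\ref{prop:param}.

\medskip
For later use, we write
\[
D_p(z)=[y^{p+1}]D(z,y)=\sum_{j\ge0}d_{j,p}\,z^j,\qquad\text{so that}\qquad \partial_xF_p(x)=D_p(z(x)).
\]
If $l\ge2$ and $b_l>0$, then the monomial $z^{l-1}y$ appears in $L$. Consequently $d_{(l-1)(p+1),p}>0$ for every $p\ge0$.

\section{Asymptotic expansions at the critical point}\label{sec:critical}

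From now on we assume the hypotheses of Theorem~\ref{thm:main}.

\paragraph{Normalization.}
The labels of a tree counted by $F_{n,p}$ sum to $n+p$. So replacing $B(y)$ by $B(Y_cy)/B(Y_c)$ multiplies $F_{n,p}$ by $Y_c^{n+p}/B(Y_c)^n$. It also replaces $\hat x(Y)$ by $\hat x(Y_cY)B(Y_c)/Y_c$. The quantities $x_c^nY_c^pF_{n,p}$, $\alpha$, $m$, $\mu$ and $C_F$ are unchanged. We may therefore assume that
\[
Y_c=1\qquad\text{and}\qquad B(1)=1 .
\]
Then $m=B'(1)$ and $x_c=(1+m)^{-2}$. In both phases, we can fix a domain $\Delta$ with $\epsilon\le1$ and $\delta\le\pi/4$ such that $B$ is analytic in $\Delta$, and $B,B',B''$ are continuous on $\overline\Delta$. In the dilute phase we take it small enough for the expansions in $(*)$ to hold in $\overline\Delta$.

\paragraph{The critical point is $z=1$.}
Differentiating $\hat x=A/(A')^2$ gives
\begin{equation}\label{eq:dx}
\hat x'(y)=\frac{1-2\hat x(y)A''(y)}{A'(y)}=\frac{(B(y)-yB'(y))^2-2y^2B(y)B''(y)}{A'(y)^3}.
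\end{equation}
As $\hat x'\ge0$ on $(0,1]$, the function $B(y)-yB'(y)$ cannot vanish there. It is positive at $0$, hence also at $1$. Together with $\hat x'(1)=0$, this gives
\begin{equation}\label{eq:crit}
m<1,\qquad 2x_cA''(1)=1,\qquad 2B''(1)=(1-m)^2 .
\end{equation}
Thus $Y(z)$ is a probability generating function with mean $1/(1-m)$. In particular,
\begin{equation}\label{eq:atone}
\psi(1)=m,\qquad L(1,1)=\frac{2B''(1)}{(1-m)^2}=1,\qquad
1-Y(z)\sim\frac{1-z}{1-m}\quad(z\to1,\ |z|\le1).
\end{equation}
It follows that the series $\sqrt q$ converges absolutely for $|z|,|y|\le1$. Next,
\begin{equation}\label{eq:f}
f(z):=x_c(1+\psi(z))^2=\frac{x_c\,z}{\hat x(Y(z))}
\end{equation}
is a probability generating function with $f(0)>0$. Its mean is $1$ because $\hat x'(1)=0$. The series $z(x)$ solves $z=(x/x_c)f(z)$, so it has nonnegative coefficients and $z(x_c)=1$. We may therefore evaluate \eqref{eq:param} at $x=x_c$ by setting $z=1$: for $p\ge1$,
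\begin{equation}\label{eq:atxc}
F_p(x_c)=\tfrac12\,[y^{p+1}]\,(1-y)\sqrt{q(1,y)}\qquad\text{and}\qquad \partial_xF_p(x_c)=D_p(1).
\end{equation}

\begin{lemma}[Asymptotics of $\hat x$]\label{lem:x}
We have $\mu>0$. As $y\to1$ in $\overline\Delta$,
\[
1-2x_cA''(y)\sim2\alpha(\alpha-1)C_F^2\,(1-y)^{\alpha-2}
\qquad\text{and}\qquad
1-\frac{\hat x(y)}{x_c}\sim\mu\,(1-y)^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
We have $A''=2B'+yB''$. By \eqref{eq:crit} and $(*)$, or by analyticity at $1$ in the generic phase,
\[
1-2x_cA''(y)=(\kappa+o(1))(1-y)^{\alpha-2},\qquad
\kappa=\begin{cases}2x_cA'''(1)&\text{if }\alpha=3,\\-2x_c\,\alpha(\alpha-1)C_B&\text{if }\alpha<3.\end{cases}
\]
In both cases $\kappa\neq0$, and then $\kappa>0$ because $A''$ increases on $[0,1]$. Since $\hat x'(y)\to0$, we have $\hat x(y)-x_c=o(1-y)$. So \eqref{eq:dx} gives $\hat x'(y)\sim\kappa(1-y)^{\alpha-2}/(1+m)$. Integrating along the segment from $y$ to $1$, we get
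\[
1-\frac{\hat x(y)}{x_c}\sim\frac{(1+m)\kappa}{\alpha-1}\,(1-y)^{\alpha-1}.
\]
Comparison with \eqref{eq:constants} shows that $\mu=(1+m)\kappa/(\alpha-1)$ in both cases. Hence $\mu>0$ and $\kappa=2\alpha(\alpha-1)C_F^2$.
\end{proof}

For $s\ge0$ and $|\arg t|\le3\pi/4$, define
\begin{equation}\label{eq:H}
H(s,t)=\alpha(\alpha-1)\int_0^1(1-u)\big((1-u)s+ut\big)^{\alpha-2}\dd u
=\frac{t^\alpha-s^\alpha-\alpha s^{\alpha-1}(t-s)}{(t-s)^2}.
\end{equation}
This function is continuous and homogeneous of degree $\alpha-2$. Because $s$ is real, it is easy to bound from below. If complex numbers lie in a sector of opening $3\pi/4$, projection on the bisector shows that the modulus of their sum is at least $\cos(3\pi/8)$ times the sum of their moduli. This applies to $(1-u)s+ut$. It also applies to the integral, whose integrand has its argument between $0$ and $\arg t$, since $0<\alpha-2\le1$. Thus $|\arg H|\le3\pi/4$ and
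\begin{equation}\label{eq:Hbound}
|H(s,t)|\ge c\,(s+|t|)^{\alpha-2}.
\end{equation}

\begin{lemma}[$\Delta$-analyticity and asymptotics of $\sqrt q$]\label{lem:q}
After decreasing $\epsilon$, the function $y\mapsto\sqrt{q(z,y)}$ extends analytically to $\Delta$ for every $z\in[0,1]$, and $|q(z,y)|\ge c\,|1-y|^{\alpha-2}$ on $[0,1]\times\Delta$. As $(z,y)\to(1,1)$ in this set,
\begin{equation}\label{eq:q}
\sqrt{q(z,y)}\sim2C_F\sqrt{H(1-Y,\,1-y)}.
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula at $y=Y$, applied to \eqref{eq:disc}, gives
\[
q(z,y)=2\int_0^1(1-u)\Big(1-2xA''\big(Y+u(y-Y)\big)\Big)\dd u .
\]
For $Y\in[0,1]$ and $y\in\Delta$, the segment $(Y,y]$ lies in $\Delta$. So this formula extends $q$ to a continuous function on $[0,1]\times\overline\Delta$ that is analytic in $y\in\Delta$. Put $s=1-Y$ and $t=1-y$. By Lemma~\ref{lem:x}, replacing $x$ by $x_c$ in the integral causes an error $O(s^{\alpha-1})$, and then
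\[
q=4C_F^2\,H(s,t)+o\big((s+|t|)^{\alpha-2}\big)\qquad\text{as }(z,y)\to(1,1).
\]
By \eqref{eq:Hbound}, this means that $q\sim4C_F^2H(s,t)$. So the lower bound on $|q|$ holds near $(1,1)$, and $(1,1)$ is an isolated zero of $q$ in $[0,1]\times\overline\Delta$.

Now suppose that $q(z,y)=0$ with $z\in[0,1]$ and $|y|\le1$. Then $L(z,y)=1$. The coefficients of $L$ are nonnegative and sum to $1$, so every monomial that appears in $L$ must equal $1$ at $(z,y)$. One of them is $z^{l-1}y$ with $l\ge2$. This forces $z=y=1$.

The zeros of $q$ other than $(1,1)$ therefore form a compact set on which $|y|>1$. We remove them by decreasing $\epsilon$, and the lower bound then holds everywhere by compactness. As $\Delta$ is simply connected, $\sqrt q$ extends to it. Finally, the ratio of the two sides of \eqref{eq:q} is continuous in $y$, is positive for $0<y<1$, and has a square that tends to $1$. So the ratio tends to $1$.
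\end{proof}

\section{Coefficient asymptotics in the variable $y$}\label{sec:flux}

Let $\mathcal H$ be the Hankel contour with angle $\tau=(\pi+\delta)/2$. We use the transfer theorem in the following form, where the function may depend on the index of the coefficient. The proof is the usual one, and is given in Appendix~\ref{sec:transfer}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $a\in\R$, and let $h_p$ be analytic functions on $\Delta$ such that $|h_p(y)|\le C|1-y|^{-a}$ for all $p$ and $y$. If $p^{-a}h_p(1-t/p)\to h(t)$ for each $t\in\mathcal H$, then
\[
p^{1-a}\,[y^{p+1}]h_p(y)\longrightarrow\frac1{2\pi i}\int_{\mathcal H}h(t)e^t\dd t .
\]
In particular, the limit is $1/\Gamma(a)$ when $h(t)=t^{-a}$.
\end{lemma}

Define
\[
K=\frac{1+m}{4C_F}=\frac{\alpha\,C_F}{2\mu x_c}
\qquad\text{and}\qquad
\Lambda(s)=\frac1{2\pi i}\int_{\mathcal H}\frac{e^t}{\sqrt{H(s,t)}}\dd t\quad(s\ge0).
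\]
By Cauchy's theorem, $\Lambda$ depends neither on the angle $\tau\in(\pi/2,3\pi/4)$ nor on the radius of the arc of $\mathcal H$. So it depends only on $\alpha$. By \eqref{eq:Hbound} and dominated convergence, $\Lambda$ is continuous and tends to $0$ at infinity. Hankel's formula gives $\Lambda(0)=1/\Gamma(\alpha/2-1)>0$.

\begin{proposition}[Asymptotics for large flux]\label{prop:flux}
We have $0<D_p'(1)<\infty$ for all $p\ge0$. As $p\to\infty$,
\begin{align}
p^{1+\alpha/2}\,F_p(x_c)&\longrightarrow C_F/\Gamma(-\alpha/2),\label{eq:A}\\
p^{2-\alpha/2}\,D_p\big(e^{-(1-m)s/p}\big)&\longrightarrow K\Lambda(s)\qquad\text{for each }s\ge0,\label{eq:B}\\
p^{1-\alpha/2}\,(1-m)D_p'(1)&\longrightarrow K/\Gamma(\alpha/2).\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:transfer} three times. By Lemma~\ref{lem:q}, $\sqrt{q(1,y)}\sim2C_F(1-y)^{\alpha/2-1}$ as $y\to1$, and $|q(1,y)|/|1-y|^{\alpha-2}$ stays between two positive constants on $\Delta$. With \eqref{eq:atxc} and $a=-\alpha/2$, this gives \eqref{eq:A}.

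For \eqref{eq:B}, we use the expression of $D$ with denominator $2\sqrt q$ in \eqref{eq:Dforms}. Since $B_1=\int_0^1B'(Y+u(y-Y))\dd u$, its numerator is continuous on $[0,1]\times\overline\Delta$ and analytic in $y$. It equals $1+m$ at $(1,1)$. Let $z_p=e^{-(1-m)s/p}$, so that $p(1-Y(z_p))\to s$ by \eqref{eq:atone}. By Lemma~\ref{lem:q}, the functions $h_p=D(z_p,\cdot)$ satisfy the hypotheses of Lemma~\ref{lem:transfer} with $a=\alpha/2-1$ and $h(t)=K/\sqrt{H(s,t)}$.

For \eqref{eq:C}, we fix $y\in[0,1)$, differentiate in $Y$ the expression of $D$ with denominator $2R$, and let $Y\uparrow1$. The derivatives of $x$ and $\phi$ are $\hat x'(Y)$ and $A'(Y)\hat x'(Y)$ by \eqref{eq:dphi}, and both tend to $0$. By \eqref{eq:disc}, so does the derivative of $R$, because $R$ has a nonzero limit. Only the factor $A'(Y)$ contributes, and we get
\begin{equation}\label{eq:dzD}
(1-m)\lim_{z\uparrow1}\partial_zD(z,y)=\frac{(y+\phi(1))\,A''(1)}{2(1-y)\sqrt{q(1,y)}}.
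\end{equation}
By monotone convergence, the coefficient of $y^{p+1}$ in this function is $(1-m)D_p'(1)$. So $D_p'(1)$ is finite, and it is positive by the last sentence of Section~\ref{sec:param}. Since $1+\phi(1)=2/(1+m)$ and $A''(1)=(1+m)^2/2$, the right-hand side of \eqref{eq:dzD} is equivalent to $K(1-y)^{-\alpha/2}$ as $y\to1$ in $\Delta$. Taking $a=\alpha/2$ gives \eqref{eq:C}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with the generating function $f$ of \eqref{eq:f}, and let $W_n=\sum_{i=1}^n(1-\xi_i)$. Recall that $\partial_xF_p(x)=\sum_jd_{j,p}z(x)^j$ and $z=(x/x_c)f(z)$. Lagrange inversion gives, for $n\ge1$,
\begin{equation}\label{eq:exact}
x_c^{n+1}F_{n+1,p}=\frac{x_c}{n(n+1)}\sum_{j\ge1}j\,d_{j,p}\,\Prob(W_n=j).
\end{equation}

\begin{lemma}[Local limit of $W_n$]\label{lem:llt}
Let $a_n=(\mu n)^\theta/(1-m)$. Then $\sup_j|a_n\Prob(W_n=j)-g(j/a_n)|\to0$, where $g$ is the probability density with characteristic function $\omega\mapsto\exp((i\omega)^{\alpha-1})$. The functions $g(u)$ and $ug(u)$ are bounded and continuous, $g$ is positive on $\R$, and $g(0)=1/(\beta_0\Gamma(-\beta_0))$.
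\end{lemma}

\begin{proof}
Fix a real $\omega\neq0$ and put $z=e^{-i\omega/a_n}$. Then $|Y(z)|\le1$, and $1-Y(z)\sim i\omega(\mu n)^{-\theta}$ by \eqref{eq:atone}. By \eqref{eq:f} and Lemma~\ref{lem:x},
\[
\E\big[e^{i\omega W_n/a_n}\big]=\Big(\frac{x_c}{\hat x(Y(z))}\Big)^{n}
=\Big(1+\frac{(i\omega)^{\alpha-1}+o(1)}n\Big)^{n}\longrightarrow\exp\big((i\omega)^{\alpha-1}\big).
\]
So $W_n/a_n$ converges to a stable law of index $\alpha-1$. For $l\ge1$ we have $[z^l]\psi\ge l\,b_l\,b_0^{l-1}$. Hence the support of $\xi_1$ contains $\{l:b_l>0\}$, a set which contains $0$ and has gcd $1$. Gnedenko's theorem now gives the first claim.

The limiting characteristic function is $C^1$, and both it and its derivative are integrable. So $g(u)$ and $ug(u)$ are bounded and continuous. By Fourier inversion and the reflection formula, with $\beta_0=1+\theta$,
\[
g(0)=\frac1\pi\operatorname{Re}\int_0^\infty\exp\big(-e^{i(\frac{\pi}{2\theta}-\pi)}\omega^{1/\theta}\big)\dd\omega
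=\frac{\Gamma(1+\theta)\sin(\pi\theta)}\pi=\frac1{\beta_0\Gamma(-\beta_0)}.
\]
In particular $g>0$ on some interval $(-r,r)$. The stability relation $(g*g)(u)=2^{-\theta}g(2^{-\theta}u)$ shows that $r$ can then be replaced by $2^{1-\theta}r$. Since $\theta<1$, iteration gives $g>0$ on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Asymptotics of $F_p(x_c)$ and $\partial_xF_p(x_c)$.}
In view of \eqref{eq:atxc}, part (i) consists of \eqref{eq:A} and the case $s=0$ of \eqref{eq:B}.

\medskip\noindent
\textbf{Asymptotics of $F_{n,p}$ for fixed $p$.}
Inserting Lemma~\ref{lem:llt} into \eqref{eq:exact} gives
\begin{equation}\label{eq:master}
x_c^{n+1}F_{n+1,p}=\frac{x_c}{n(n+1)}\bigg(\sum_{j\ge1}d_{j,p}\,\frac j{a_n}\,g\Big(\frac j{a_n}\Big)+o(1)\,\frac{D_p'(1)}{a_n}\bigg),
\end{equation}
where $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $p$. For fixed $p$, dominated convergence shows that the right-hand side is equivalent to $x_c\,g(0)D_p'(1)/(n^2a_n)$. This is the first formula of (ii), with
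\[
G_p=\frac{x_c\,(1-m)D_p'(1)}{\beta_0\,\mu^\theta}\in(0,\infty).
\]
The second formula follows from \eqref{eq:C}, because $x_cK/(\beta_0\mu^\theta)=(\alpha-1)C_F/(2\mu^{\beta_0})$.

\medskip\noindent
\textbf{Asymptotics of $F_{n,p}$ when $n\sim v\,p^{1/\theta}$.}
Since $d_{j,p}\ge0$, the formula
\[
\nu_p=\frac{p^{2-\alpha/2}}K\sum_{j\ge0}d_{j,p}\,\delta_{(1-m)j/p}
\]
defines a finite positive measure on $[0,\infty)$. By \eqref{eq:B}, its Laplace transform converges pointwise to $\Lambda$, which is continuous and positive at $0$. We apply the continuity theorem to the normalized measures. It shows that $\nu_p$ converges weakly to a finite measure $\nu$ with Laplace transform $\Lambda$. This measure depends only on $\alpha$. Moreover $\nu((0,\infty))=\Lambda(0)-\Lambda(\infty)>0$.

Put $\lambda=\mu v$ and $r=p/(\mu n)^\theta$, so that $r\to\lambda^{-\theta}$. The sum in \eqref{eq:master} equals
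\[
Kp^{\alpha/2-2}\int ru\,g(ru)\,\nu_p(\mathrm du)
=Kp^{\alpha/2-2}\Big(\int\lambda^{-\theta}u\,g(\lambda^{-\theta}u)\,\nu(\mathrm du)+o(1)\Big),
\]
because the integrands are uniformly bounded and converge locally uniformly. The error term in \eqref{eq:master} is $o(p^{\alpha/2-2})$ by \eqref{eq:C}, since $a_n$ is of order $p$. Finally,
\[
\frac{x_cK}{n(n+1)}\sim\mu\,C_F\,\frac{\alpha}{2\lambda^2}\,p^{2-2\alpha}
\qquad\text{and}\qquad \gamma_0+1+\frac1\theta=\frac{3\alpha}2 .
\]
This proves (iii), with
\begin{equation}\label{eq:I}
I_\alpha(\lambda)=\frac\alpha2\,\lambda^{-2-\theta}\int_0^\infty u\,g(\lambda^{-\theta}u)\,\nu(\mathrm du).
\end{equation}
This number is positive because $g>0$ and $\nu((0,\infty))>0$.
\end{proof}

\begin{remark*}
For $\alpha=3$ we have $H(s,t)=t+2s$, so $\Lambda(s)=e^{-2s}/\sqrt\pi$ and $\nu=\delta_2/\sqrt\pi$. The density $g$ is Gaussian with variance $2$, and \eqref{eq:I} becomes $I_3(\lambda)=\frac3{2\pi}\lambda^{-5/2}e^{-1/\lambda}$.
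\end{remark*}

\section{Proof of Proposition~\ref{prop:series}}\label{sec:series}

We first expand $\Lambda$ in a series, and then express $I_\alpha$ as a Hankel integral of $\Lambda$.

\paragraph{Expansion of $\Lambda$.}
By the binomial expansion, there is $r\in(0,1)$ such that $\sum_k\sigma_k|c_k|r^{\sigma_k}<\infty$ and, for $0<s\le r|t|$,
\[
(t-s)\sqrt{H(s,t)}=t^{\alpha/2}\sqrt{1-\alpha(s/t)^{\alpha-1}+(\alpha-1)(s/t)^\alpha}=\sum_{k\ge0}c_k\,s^{\sigma_k}t^{\gamma_0-\sigma_k}.
\]
By \eqref{eq:H}, the $s$-derivative of the left-hand side is $-\frac12\alpha(\alpha-1)s^{\alpha-2}/\sqrt{H(s,t)}$. Given $s>0$, we enlarge the arc of $\mathcal H$ to a radius greater than $s/r$, and integrate the differentiated series term by term against $e^t$. Hankel's formula gives
\begin{equation}\label{eq:Lseries}
\frac\alpha2\,\Lambda(s)=-\sum_{k\ge1}\frac{\theta\sigma_k\,c_k}{\Gamma(\sigma_k-\gamma_0)}\,s^{\sigma_k-1/\theta}.
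\end{equation}
The exponents are nonnegative, since $\sigma_1=\alpha-1=1/\theta$, and the series converges uniformly on bounded sets. By analytic continuation and continuity, \eqref{eq:Lseries} holds for $\operatorname{Re}s\ge0$, with $\Lambda(s)=\int e^{-su}\nu(\mathrm du)$.

\paragraph{Inversion.}
Fourier inversion reads $\lambda^{-\theta}g(\lambda^{-\theta}u)=\frac1{2\pi i}\int_{i\R}\exp(\lambda s^{1/\theta}-us)\dd s$. We multiply by $u$, integrate by parts, and set $\zeta=s^{1/\theta}$. This gives
\[
\lambda^{-1-\theta}\,u\,g(\lambda^{-\theta}u)=\frac1{2\pi i}\int_{\mathcal H'}e^{\lambda\zeta-u\zeta^\theta}\dd\zeta,
\]
where $\mathcal H'$ comes to $0$ along $\arg\zeta=-\frac\pi{2\theta}$ and leaves along $\arg\zeta=\frac\pi{2\theta}$. (For $\alpha=3$ these are the two sides of the negative axis.) By \eqref{eq:I}, Fubini's theorem, \eqref{eq:Lseries} and Hankel's formula,
\[
\lambda I_\alpha(\lambda)=\frac1{2\pi i}\int_{\mathcal H'}e^{\lambda\zeta}\,\frac\alpha2\Lambda(\zeta^\theta)\dd\zeta
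=-\sum_{k\ge1}\frac{\theta\sigma_k\,c_k}{\Gamma(\sigma_k-\gamma_0)}\cdot\frac{\lambda^{-\theta\sigma_k}}{\Gamma(1-\theta\sigma_k)}.
\]
To justify the termwise integration, note that $\int_{\mathcal H'}|e^{\lambda\zeta}\zeta^{\theta\sigma-1}||\mathrm d\zeta|=2\,\Gamma(\theta\sigma)\,|\lambda\cos\frac\pi{2\theta}|^{-\theta\sigma}$. Since $\theta<1$, the ratio $\Gamma(\theta\sigma)/\Gamma(\sigma-\gamma_0)$ decays faster than any exponential as $\sigma\to\infty$, so the absolute integrals are summable. The identity $\Gamma(1-\theta\sigma_k)=-\theta\sigma_k\Gamma(-\theta\sigma_k)$ completes the proof. \qed

\appendix
\section{Transfer theorem for a sequence of functions}\label{sec:transfer}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For large $p$, we apply Cauchy's formula on a contour in $\Delta$ made of two parts. The first is the portion of the curve $\{1-t/p:t\in\mathcal H\}$ inside the circle $|y|=1+\epsilon/2$. The second is the arc of that circle which closes the contour around $0$. The functions $h_p$ are uniformly bounded on this arc, so its contribution is exponentially small in $p$. Hence
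\[
p^{1-a}\,[y^{p+1}]h_p(y)=\frac1{2\pi i}\int_{\mathcal H_p}p^{-a}h_p\Big(1-\frac tp\Big)\Big(1-\frac tp\Big)^{-p-2}\dd t+o(1),
\]
where $\mathcal H_p=\{t\in\mathcal H:|1-t/p|\le1+\epsilon/2\}$. The integrand tends pointwise to $h(t)e^t$, and it is uniformly bounded on the arc $|t|=1$. On the two rays of $\mathcal H_p$ we have $|t|\le3p$, so $|1-t/p|\ge1+|t\cos\tau|/p\ge e^{c|t|/p}$. There the integrand is at most $C|t|^{-a}e^{-c|t|}$ in modulus. The lemma follows by dominated convergence.
\end{proof}

\end{document}
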